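\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem*{expansion}{Expansion Lemma}
\newtheorem*{stability}{Stability Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Zero-temperature limit: optimal regularity]
{Zero-temperature limit of one-dimensional Gibbs states via finite-order
expansions:\\ the optimal regularity of the background potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

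\begin{abstract}
Let $\phi$ be a locally constant potential on a transitive subshift of finite
type. The equilibrium states of $\beta\phi+\psi$ are known to converge as
$\beta\to+\infty$ when $\psi$ is H\"older continuous. We determine all moduli of
continuity of $\psi$ that guarantee convergence for every $\phi$: they are those
which decay faster than every power. Convergence is then exponential, with an
exponent independent of $\psi$. More precisely, the energy barriers between
ground states define a number $R\ge1$, and convergence holds if
$\var_n\psi=o(n^{-R})$ when $R$ is not an integer, and if
$\sum n^{R-1}\var_n\psi<\infty$ when it is. For every $R\ge1$, every modulus
violating this condition admits a counterexample.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a lattice system has several ground states, its Gibbs states need not select
one of them, or even a fixed mixture, as the temperature goes to zero. In one
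dimension this already happens for Lipschitz potentials \cite{CH,BGT}. Locally
constant potentials $\phi$ behave better. Br\'emont \cite{Br} proved that on a
subshift of finite type their equilibrium states $\mu_{\beta\phi}$ converge as
$\beta\to+\infty$; see also \cite{GT} and the recent elementary proof of
Jenkinson and Pollicott \cite{JP}.

It is natural to add a \emph{background potential} $\psi$ which is not multiplied
by $\beta$. It plays the role of an a priori measure, and it appears by itself
when the system is renormalized. Leplaideur \cite{Le} proved that
$\mu_{\beta\phi+\psi}$ converges when $\psi$ is H\"older. The main theorem of
Chazottes, Gambaudo and Ugalde \cite{CGU} concerns locally constant $\psi$. It
states that $\mu_{\beta\phi+\psi}$ converges to a mixture of the equilibrium
states of $\psi$ on the ``heavy components'' of the maximizing subshift, and that
it does so exponentially fast, with an exponent independent of $\psi$. In all
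these results the transfer operator has a spectral gap. We study the following
question.

\begin{question}\label{q}
Which moduli of continuity of $\psi$ guarantee that $\mu_{\beta\phi+\psi}$
converges for every locally constant $\phi$?
\end{question}

The answer is that the variations of $\psi$ must decay faster than every power of
$n$, and that this suffices (Corollary~\ref{cor}). For a given $\phi$ one power
is enough. We define it explicitly, as a ratio $R$ of energy barriers, and for
each value of $R$ we find the exact condition on the modulus, endpoint included
(Theorems~\ref{main} and~\ref{sharp}).

Informally, the exponent arises as follows. At low temperature a typical
configuration stays in a heavy component for a long time $1/\eps$ between two
defects. It may need the much longer time $\eps^{-R}$ to equilibrate between the
components. The weights of the components therefore respond to free energy
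differences of order $\eps^R$, and not to smaller ones. The free energy is an
algebraic expression, which cannot oscillate, plus a remainder due to the memory
of $\psi$ over the time $1/\eps$. If $\var_n\psi$ is of order $n^{-p}$, this
remainder is of order $\eps^p$, and it can oscillate. The two effects balance at
$p=R$.

\medskip
\noindent\textbf{Scope of the article.}
Section~\ref{settings} defines $R$, and Section~\ref{prep} sets up the transfer
operators. The results are stated in Section~\ref{results}. In
Section~\ref{proofmain} we deduce Theorem~\ref{main} from two key lemmas, which
are proved in Sections~\ref{proofexp} and~\ref{proofstab}.
Section~\ref{examples} contains three examples, the last of which proves
Theorem~\ref{sharp}. Three preparatory lemmas are proved in the Appendix.

\section{Settings and Generalities}\label{settings}

Let $X\subset A^\zz$ be the set of bi-infinite paths in a finite strongly
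connected digraph $(A,E)$, and let $\sigma$ be the shift. Let $\phi:E\to\rr$ be a
two-symbol potential and let $\psi:X\to\rr$ be continuous. Put
\[
\var_n\psi=\sup\{|\psi(x)-\psi(x')|:\ x_i=x'_i\text{ for }|i|\le n\}.
\]
Every locally constant potential on a transitive subshift of finite type takes
this form after a block recoding, which shifts the index of $\var_n$ by a bounded
amount. The length $|w|$ of a path $w$ is its number of arrows.

\subsection{Classes of Moduli}

\begin{definition}
Let $s\ge0$. A nonincreasing sequence $(a_n)_{n\ge0}$ of nonnegative numbers is
\emph{of class $\CC_s$} if
\[
\sum_{n\ge1} n^{s-1}a_n<\infty\quad\text{when }s\in\{1,2,\dots\},
\qquad a_n=o(n^{-s})\quad\text{for all other }s.
\]
A function is of class $\CC_s$ if its sequence of variations is.
\end{definition}

Thus $\CC_0$ means continuity and $\CC_1$ means summable variations. Class
$\CC_s$ always implies $a_n=o(n^{-s})$, so the classes decrease with $s$. Direct
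summation shows that
\begin{equation}\label{tails}
(a_n)\in\CC_s,\ s\ge1\quad\Longrightarrow\quad
\Big(\sum_{j\ge n}a_j\Big)_n\in\CC_{s-1}.
\end{equation}

\subsection{Costs and Heavy Components}

Let $\bar\phi$ be the largest mean of $\phi$ along a circuit. As is well known,
there is $u:A\to\rr$ such that the \emph{cost}
\[
c(a,b)=\bar\phi-\phi(a,b)+u(b)-u(a)
\]
is nonnegative on $E$. The potentials $\beta\phi+\psi$ and $\psi-\beta c$ have
the same equilibrium states. The cost $c(w)$ of a path is the sum of the costs of
its arrows.

The arrows lying on circuits of cost zero form vertex-disjoint strongly connected
digraphs $G_J=(A_J,E_J)$, which define subshifts $X_J$. An invariant measure
maximizes $\phi$ exactly when it is carried by $\bigcup_JX_J$. We subtract a
constant from $\psi$ so that the largest of the pressures $P(\psi|X_J)$ is $0$.
As in \cite{CGU}, the components with $P(\psi|X_J)=0$ are called \emph{heavy}. We
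number them $1,\dots,N$, and from now on $I,J,K$ range over these indices. Put
$A_*=\bigcup_{J\le N}A_J$ and $E_*=\bigcup_{J\le N}E_J$.

\subsection{The Barrier Ratio}

If $E=E_*$, then $c=0$ and nothing depends on $\beta$. In this case we put $R=1$,
and we exclude it from now on.

An \emph{excursion} is a path of positive length which starts and ends in $A_*$,
has no interior vertex in $A_*$, and is not an arrow of $E_*$. Let
$d(I,K)\in[0,\infty]$ be the least cost of an excursion from $A_I$ to $A_K$, where
$I=K$ is allowed. A \emph{chain} is a sequence $I_0,\dots,I_k$ with all
$d(I_{i-1},I_i)$ finite. Any two indices are joined by a chain. Let
\[
\delta=\min\Big\{\frac1k\sum_{i=1}^kd(I_{i-1},I_i):\ k\ge1,\ I_k=I_0\Big\}.
\]
We have $\delta>0$. Indeed, the excursions realizing a closed chain can be joined
at no cost into a circuit. This circuit meets $A_*$ and is not contained in
$E_*$, so its cost is positive.

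The \emph{excess} of a chain is $\sum_i(d(I_{i-1},I_i)-\delta)$. It is
nonnegative for closed chains. An index is \emph{critical} if it lies on a closed
chain of positive length and zero excess. Let $d^*(I,K)$ be the least excess of a
chain from $I$ to $K$. It is attained by a chain with fewer than $N$ steps, and
$d^*(I,I)=0$.

\begin{definition}[Barrier ratio]
\[
R=R(\phi,\psi)=1+\max_{I,K\ \mathrm{critical}}
\frac{d^*(I,K)+d^*(K,I)}{2\delta}\ \in[1,\infty).
\]
\end{definition}

Two choices of $u$ differ by a constant on each $A_J$, so they give the same $R$.
The number $R$ depends on $\psi$ only through the list of heavy components. For a
given $\phi$ it therefore takes finitely many values.

\subsection{Notations}

We write
\[
t=e^{-\beta},\qquad \eps=t^\delta .
\]
The constants implied in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on
$X,\phi,\psi$ and on the exponent $p$ below. They do not depend on $t$ or on any
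other variable. For $\theta\in\rr^N$ we put $|\theta|=\max_J|\theta_J|$, and
$\mathbf e_J$ is the $J$-th basis vector. The supremum norm of functions and the
corresponding operator norm are denoted by $\|\cdot\|$.

\section{Preparatory Results and Reduction of the Problem}\label{prep}

In this section $\psi$ is of class $\CC_p$ for some $p\ge1$.

\subsection{Reduction to Potentials Depending on the Past}

We use a dyadic form of Sinai's reduction; compare \cite{CQ}. Let $\psi_k(x)$ be
the minimum of $\psi$ on the cylinder fixing $x_i$ for $|i|\le2^k$. The function
\[
\psi_0\circ\sigma^{-1}+\sum_{k\ge1}(\psi_k-\psi_{k-1})\circ\sigma^{-2^k}
\]
depends only on $(x_i)_{i\le0}$, and it has the same integral as $\psi$ for every
invariant measure. For $n\ge2$ its $n$-th variation is at most
$\sum_{k:\,2^{k+1}>n}\var_{2^{k-1}}\psi$, so it is again of class $\CC_p$.

We may therefore regard $\psi$ as a function on the space $X^-$ of \emph{pasts}
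$x=(\dots,x_{-1},x_0)$. On this space $\var_n$ refers to the coordinates
$-n,\dots,0$. Put
\[
v_n=\var_n\psi,\qquad \bar v_n=\sum_{j>n}v_j .
\]

\subsection{Transfer Operators and Equilibrium States}

If $w=(w_0,\dots,w_n)$ is a path and $x_0=w_0$, let $xw$ be the past obtained by
appending $w_1,\dots,w_n$ to $x$. Define
\[
L_wf(x)=\exp\Big(\sum_{i=1}^n\psi\big(x(w_0,\dots,w_i)\big)\Big)f(xw),
\]
and $L_wf(x)=0$ if $x_0\ne w_0$. The $j$-th variation of the sum in the
exponential is at most $\min(\bar v_j,nv_j)$.

We use Ruelle's operator theorem for summable variations \cite{W75}. The
transitive case follows from the mixing case by cyclic decomposition. Let $L$ be
the transfer operator of a potential with summable variations and pressure $P$ on
a transitive topological Markov chain. Then there are a continuous $H>0$ and a
fully supported probability measure $\ell$ with $LH=e^PH$, $\ell L=e^P\ell$ and
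$\ell(H)=1$. For continuous $f$, the Ces\`aro means of $e^{-nP}L^nf$ converge
uniformly to $\ell(f)H$. The measure $H\ell$ is the unique equilibrium state.

Let $\nu_J$ be the equilibrium state of $\psi$ on $X_J$, and write
$\mu_\beta=\mu_{\beta\phi+\psi}$. We identify a set of arrows with the event that
$(x_0,x_1)$ belongs to it, and we put
\[
P(t,\theta)=P\Big(\psi-\beta c+\sum_J\theta_J\one_{E_J}\Big).
\]
The variational principle gives $P(t,\theta)\ge-|\theta|$, and
$0\le P(t,0)\le P(\psi)$ for $t\le1$.

Let $H$ be the eigenfunction of $\sum_{|w|=1}t^{c(w)}L_w$. Under $\mu_\beta$, the
law $\PP_x$ of $(x_0,x_1,\dots)$ given the past $x$ is
\begin{equation}\label{law}
\PP_x[w]=t^{c(w)}e^{-|w|P(t,0)}\,\frac{L_wH(x)}{H(x)} .
\end{equation}
The successive pasts form a Markov chain for which $\mu_\beta$ is stationary.
Ces\`aro convergence with $f=1$ gives $\var_n\log H\le\bar v_n$. Hence, for every
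$\beta$,
\begin{equation}\label{distortion}
\PP_x\le e^{3\bar v_n}\,\PP_{x'}\qquad\text{if }x_i=x'_i\text{ for }-n\le i\le0 .
\end{equation}

\subsection{The Operator at Zero Temperature}

The next three lemmas are proved in the Appendix.

\begin{lemma}[Long excursions]\label{long}
There are $t_0\in(0,1)$ and $\kappa>0$ such that, for $t\le t_0$, $s\ge0$ and
$n\ge1$,
\[
\sum_w t^{c(w)}\|L_w\|\lesssim (t/t_0)^s\,e^{-2\kappa n}.
\]
The sum is over the paths of length $n$ and cost at least $s$ which have no
interior vertex in $A_*$.
\end{lemma}

Let $Y_J=\{x\in X^-:x_0\in A_J\}$ and $Y=\bigcup_JY_J$. Let $\BB_s$ be the space
of functions of class $\CC_s$ on $Y$. On $\BB_0=C(Y)$ define
\[
L_J=\sum_{w\in E_J}L_w,\qquad L_0=\sum_JL_J .
\]
Let $\ell_J$ be the eigenmeasure of $\psi$ on $X_J^-\subset Y_J$.

\begin{lemma}[Fixed functions]\label{fixed}
We have $L_J^n1\asymp1$ on $Y_J$. There is $h_J\in\BB_{p-1}$, positive on $Y_J$
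and zero elsewhere, with $L_Jh_J=h_J$ and $\ell_J(h_J)=1$. The map
$\Pi f=\sum_J\ell_J(f)h_J$ is a projection onto the space of continuous functions
fixed by $L_0$, and $\Pi L_0=\Pi$.
\end{lemma}

\begin{lemma}[Inversion with loss of one power]\label{inverse}
Let $0\le s\le p-1$ and $f\in\BB_s$.
\begin{enumerate}
\item[(a)] If $s\ge1$, there is a unique continuous function $Qf$ with
$(1-L_0)Qf=f-\Pi f$ and $\Pi Qf=0$. It belongs to $\BB_{s-1}$.
\item[(b)] If $s<1$, then $\eps\,\|(1+\eps-L_0)^{-1}(f-\Pi f)\|=o(\eps^s)$ as
$\eps\to0$.
\end{enumerate}
\end{lemma}

\section{Main Theorem}\label{results}

\subsection{Convergence and Its Exact Range}

\begin{theorem}\label{main}
Let $X$ be a transitive topological Markov chain, $\phi$ a two-symbol potential
and $\psi$ a continuous potential, and let $R=R(\phi,\psi)$. If $\psi$ is of class
$\CC_R$, then in the weak-$^*$ topology
\[
\lim_{\beta\to+\infty}\mu_{\beta\phi+\psi}=\mu_\infty=\sum_{J=1}^N\alpha_J\nu_J,
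\]
where the probability vector $(\alpha_J)$ is given by \eqref{weights} below.

If $\psi$ is of class $\CC_p$ for some $p>R$, there are $\gamma>0$, depending only
on $X$, $\phi$ and $p$, and $C<\infty$ such that
\[
\sum_{|w|=k}\big|\mu_{\beta\phi+\psi}[w]-\mu_\infty[w]\big|\le C\,k\,e^{-\gamma\beta}
\qquad(k\ge1,\ \beta\ge0).
\]
\end{theorem}

\begin{theorem}\label{sharp}
For every real $R\ge1$ there is a two-symbol potential $\phi$ on
$\{1,2,3,4\}^\zz$ with the following property. For every nonincreasing positive
sequence $(a_n)$ which is not of class $\CC_R$, there is a continuous $\psi$ with
$\var_n\psi\le a_n$ for all $n$ and $R(\phi,\psi)=R$, such that $\beta\phi+\psi$
has a unique equilibrium state for each $\beta$, and these states do not converge
as $\beta\to+\infty$.
\end{theorem}

The hypothesis of Theorem~\ref{main} is thus optimal for every value of $R$,
although a particular $\phi$ may require less. Together the two theorems answer
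Question~\ref{q}.

\begin{corollary}\label{cor}
For a nonincreasing sequence $(a_n)$ of nonnegative numbers, the following are
equivalent.
\begin{enumerate}
\item[(i)] On every transitive subshift of finite type, for every locally
constant $\phi$ and every continuous $\psi$ with $\var_n\psi\le a_n$, the
equilibrium states of $\beta\phi+\psi$ converge as $\beta\to+\infty$.
\item[(ii)] $a_n=O(n^{-p})$ for every $p$.
\end{enumerate}
Under {\rm(ii)} the convergence is exponential on cylinders, with an exponent
which depends only on the subshift and on $\phi$.
\end{corollary}

\begin{proof}
If (ii) holds, apply Theorem~\ref{main} with $p=1+\max_\psi R(\phi,\psi)$. If it
fails, then $(a_n)\notin\CC_R$ for some $R\ge1$, and Theorem~\ref{sharp} applies.
\end{proof}

\subsection{The Finite System Which Determines the Limit}\label{system}

Let $\psi$ be of class $\CC_p$ with $p\ge1$, and put $m=\lfloor p\rfloor$. For
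$s\ge0$ and an integer $k\ge0$ let
\[
L_{I,K}^{s,k}=\sum_w\frac{(-|w|)^k}{k!}\,L_w ,
\]
where $w$ runs over the excursions from $A_I$ to $A_K$ of cost exactly $s$. We
have
\[
\var_nL_wf\lesssim\|L_w\|\,(\var_nf+|w|\,v_n\|f\|).
\]
So, by Lemma~\ref{long}, these operators are bounded on $C(Y)$ and preserve
$\BB_{s'}$ for every $s'\le p$. Only finitely many costs of paths lie in a bounded
interval. Hence, for $z\in\rr$ and $\theta\in\rr^N$,
\begin{equation}\label{defU}
U=\sum_J\sum_{k=1}^m\frac{(\theta_J-z)^k}{k!}L_J
+\sum_{I,K}\ \sum_{s\le d(I,K)+p\delta}\ \sum_{k=0}^mt^sz^kL_{I,K}^{s,k}
\end{equation}
has finitely many nonzero terms. Define $N\times N$ matrices by
\[
W_{IK}=\sum_{j=0}^{m-1}\ell_I\big(U(QU)^jh_K\big),\qquad
B_{IK}=b_{IK}\,t^{d(I,K)},\qquad
b_{IK}=\ell_I\big(L_{I,K}^{d(I,K),0}h_K\big).
\]
Here $b_{IK}>0$ if $d(I,K)<\infty$, and we put $b_{IK}=B_{IK}=0$ otherwise. The
matrix $W$ is well defined, because $(QU)^jh_K\in\BB_{p-1-j}$ for $j\le m-1$. Its
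entries are polynomials in $z$, $\theta$ and finitely many powers $t^s$.

For a matrix $M$ with nonnegative off-diagonal entries, let $\rho(M)$ be its
Perron root, that is, its largest real eigenvalue. The matrix $B$ is irreducible.
Its Perron root lies between the largest geometric mean of its entries along a
cycle and $N$ times that mean. Thus $\rho(B)\asymp\eps$. Fix $C_0$ with
$\rho(B)\le(C_0-4)\eps$ for $t\le1$. Call $(z,r)\in\rr\times(0,\infty)^N$
\emph{admissible} if
\[
|z|\le C_0\eps\qquad\text{and}\qquad B_{IK}\,r_K\le C_0\eps\,r_I
\quad\text{for all }I,K .
\]
Put
\[
Z(t,\theta)=\sup\{z:\ Wr=0\text{ for some }r\text{ with }(z,r)\text{ admissible}\},
\]
with $Z=0$ if there is no such $z$. For any $p\ge R$ such that $\psi$ is of class
$\CC_p$, the weights in Theorem~\ref{main} are
\begin{equation}\label{weights}
\alpha_J=\lim_{\eta\downarrow0}\ \lim_{t\downarrow0}\ \Delta_J(t,\eta),\qquad
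\Delta_J(t,\eta)=\frac{Z(t,\eta\eps^R\mathbf e_J)-Z(t,0)}{\eta\eps^R}.
\end{equation}
So they depend on $\psi$ only through finitely many coefficients. When the costs
are rational, \eqref{weights} is a semialgebraic function of these coefficients,
and quantifier elimination computes it.

\subsection{Comparison with Previous Results}

Corollary~\ref{cor} contains the convergence theorems of \cite{Br} and \cite{Le}.
It also contains the form of the limit and the exponential rate of
\cite[Theorem~1]{CGU}, which it extends from locally constant $\psi$ to the
largest class that can be defined by a modulus. We do not use the recursion given
in \cite{CGU} for the weights; Section~\ref{second} explains why.

Several ingredients have earlier sources. The use of tame geometry to exclude
oscillations is Br\'emont's idea. Reductions to a finite matrix indexed by the
heavy components occur in \cite{CGU} and, for H\"older potentials, in Tanaka's
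work \cite{Ta}. That a minimal cycle mean such as $\delta$ governs the pressure is
shown in \cite{LM}. Perturbation expansions which lose regularity at each order
are familiar from \cite{GL}, where a spectral gap is available. The potentials in
Theorem~\ref{sharp} depend on run lengths, like those of \cite{Ho,BGT}. In the
divergent examples of \cite{CH,BGT}, however, the long-range part of the potential
is multiplied by $\beta$, whereas here it stays fixed.

\section{The Two Key Lemmas: Proof of Theorem~\ref{main}}\label{proofmain}

\begin{expansion}
Let $\psi$ be of class $\CC_p$, $p\ge1$. As $t\to0$, uniformly in
$|\theta|\le\eps$,
\[
P(t,\theta)=Z(t,\theta)+o(\eps^p)\qquad\text{and}\qquad
P(t,\theta)=\rho(B+\diag\theta)+o(\eps).
\]
In particular $P(t,0)\asymp\eps$ for small $t$.
\end{expansion}

\begin{stability}
Let $\psi$ be of class $\CC_1$ and let $t$ be small.
\begin{enumerate}
\item[(a)] For $0<\eta\le1$,
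\[
\Big|\frac{P(t,\eta\eps^R\mathbf e_J)-P(t,0)}{\eta\eps^R}-\mu_\beta(E_J)\Big|
\lesssim\eta^{1/4}.
\]
\item[(b)] If $f$ depends on $x_0,\dots,x_k$, with $k\ge1$ and $\|f\|\le1$, then
\[
\Big|\mu_\beta(f)-\sum_J\mu_\beta(E_J)\,\nu_J(f)\Big|\lesssim(k\eps)^{1/4}.
\]
\end{enumerate}
\end{stability}

We also need a theorem of Miller \cite{Mi}. Call a function \emph{definable} if
its graph is given by a first-order formula over $\rr$ built from polynomial
inequalities and power functions $x\mapsto x^s$ with fixed real exponents. Miller
proved that this structure is o-minimal and polynomially bounded. In particular, a
definable function of $t$ which is bounded near $0$ has a limit as $t\downarrow0$.
Moreover \cite[Proposition~5.2]{Mi}, for every definable function $F(\xi,t)$ there
is a finite set of exponents $s$ such that, for each parameter $\xi\in\rr^l$,
either $F(\xi,\cdot)$ vanishes near $0$ or it is asymptotic to a nonzero multiple
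of one of these $t^s$. Applying this to $F(\xi,t)-F(\xi,0^+)$ gives:
\begin{equation}\label{miller}
\begin{gathered}
\text{there is $\gamma_0=\gamma_0(F)>0$ such that }
F(\xi,t)=F(\xi,0^+)+O_\xi(t^{\gamma_0})\\
\text{for every $\xi$ for which $F(\xi,\cdot)$ is bounded near $0$.}
\end{gathered}
\end{equation}

\medskip
\noindent\textbf{Step 1} (Convergence).
Let $\psi$ be of class $\CC_p$ with $p\ge R$. Since $R\ge1$, we have
$\eta\eps^R\le\eps$ for $\eta\le1$. The two lemmas give, uniformly in
$0<\eta\le1$,
\begin{equation}\label{combine}
\mu_\beta(E_J)=\Delta_J(t,\eta)+O(\eta^{1/4})+\eta^{-1}o(\eps^{p-R}).
\end{equation}
For fixed $\eta$, the function $\Delta_J(\cdot,\eta)$ is definable, and it is
bounded near $0$ by \eqref{combine}. So it has a limit. The upper and lower limits
of $\mu_\beta(E_J)$ are both within $O(\eta^{1/4})$ of that limit. Letting
$\eta\to0$, we see that $\mu_\beta(E_J)$ converges to a number $\alpha_J$ which
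satisfies \eqref{weights}. Part (b) of the Stability Lemma now shows that
$\mu_\beta\to\sum_J\alpha_J\nu_J$.

\medskip
\noindent\textbf{Step 2} (Rate).
Let $p>R$ and take $\eta=\eps^{(p-R)/2}$. The error in \eqref{combine} is then
$O(\eps^{(p-R)/8})$. The monomials which can occur in $W$ are determined by $X$,
$\phi$, $p$ and the list of heavy components. Collect their coefficients, the
$b_{IK}$ and $C_0$ in a parameter $\xi$. Then $\Delta_J(t,\eps^{(p-R)/2})$ is a
definable function of $(\xi,t)$, determined by the same data. By \eqref{miller},
\[
\mu_\beta(E_J)=\alpha_J+O(t^{\gamma_0})+O(\eps^{(p-R)/8}).
\]
There are finitely many possible lists of heavy components, so $\gamma_0$ can be
chosen in terms of $X,\phi,p$ alone. Part (b) of the Stability Lemma gives the
required estimate for large $\beta$, with
$\gamma=\min(\gamma_0,\delta(p-R)/8,\delta/4)$. Enlarging $C$ covers all
$\beta\ge0$. \qed

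\section{Examples}\label{examples}

\subsection{The Case $R=1$}

Here summable variations suffice, and the weights have a closed form. The
equality $R=1$ means that the pairs $(I,K)$ which are steps of closed chains of
zero excess form a strongly connected digraph on the critical indices. Let $B^0$
have entries $b_{IK}$ at these pairs and $0$ elsewhere. Expanding determinants
over cycles shows that the characteristic polynomial of $B/\eps+\diag\theta$
tends to that of $B^0+\diag\theta$. By the Expansion Lemma,
$P(t,\eps\theta)/\eps\to\rho(B^0+\diag\theta)$ for $|\theta|\le1$. These functions
of $\theta$ are convex, and the eigenvalue $\rho(B^0)$ is simple, so the
derivatives at $0$ converge. Therefore $\alpha_J=l_Jr_J$, where $l$ and $r$ are
the left and right Perron vectors of $B^0$, normalized by $\sum_J l_Jr_J=1$.

\subsection{An Example Decided at Second Order}\label{second}

Let $A=\{1,\dots,5\}$ and $\psi=0$. Take loops of cost $0$ at $1,2,3,4$, arrows
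$1\leftrightarrow2$, $3\leftrightarrow4$, $1\to5$, $5\to2$ of cost $1$, and arrows
$2\leftrightarrow3$ of cost $3$. Then $\delta=1$ and $R=3$.

Let $1+y$ be the Perron root of the transition matrix, so that $y\sim t$.
Comparison with the submatrix on $\{1,2,5\}$ gives $y^2\ge t^2+t^3/2$ for small
$t$. The right Perron vector satisfies $yr_4=tr_3$ and $yr_3=tr_4+t^3r_2$. Hence
\[
r_4\le r_3=\frac{yt^3}{y^2-t^2}\,r_2=O(t)\,r_2 ,
\]
and then $r_1\sim r_2$. The same holds for the left vector. The weights of the
four fixed points are therefore $(\frac12,\frac12,0,0)$.

The recursion in \cite[Section~4.2]{CGU}, in the arXiv version of April 2010,
keeps only the cheapest paths between two heavy components. It does not see the
letter $5$, so its output is invariant under the permutation $(14)(23)$ and
differs from the true weights. Perron vectors of nearly reducible matrices are not
stable under small relative changes of the entries. This is why $W$ must retain
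terms of higher order.

\subsection{Examples without a Limit: Proof of Theorem~\ref{sharp}}

On $\{1,2,3,4\}^\zz$ let $\phi=-c$, where
\begin{gather*}
c(1,1)=c(2,2)=0,\qquad c(1,2)=c(2,1)=R,\\
c(1,3)=c(3,1)=c(2,4)=c(4,2)=\tfrac12,
\end{gather*}
and all other arrows cost $R+1$.

\medskip
\noindent\textbf{Step 1} (A solvable family).
Let $(\omega_n)_{n\ge0}$ be a sequence in $[\frac12,2]$ with $\omega_0=1$ and
$g_n:=\omega_n-\omega_{n-1}\to0$. Put $\psi(x)=\log(\omega_n/\omega_{n-1})$ if
$(\dots,x_{-1},x_0)$ ends with exactly $n$ letters $1$, where $1\le n<\infty$. Put
$\psi(x)=0$ otherwise. Then
\begin{equation}\label{varex}
\var_n\psi\le4\sup_{i>n}|g_i| .
\end{equation}
The fixed points $1^\infty$ and $2^\infty$ are both heavy and critical,
$\delta=1$, and $d^*(1,2)=d^*(2,1)=R-1$. So $R(\phi,\psi)=R$. Birkhoff sums of
$\psi$ telescope along runs, so a sum of $n$ terms varies by a bounded amount on a
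cylinder fixing the corresponding $n$ coordinates. By Bowen's theorem \cite{Bo},
$\beta\phi+\psi$ has a unique equilibrium state $\mu_\beta$.

For $z>0$ put
\[
F_1(z)=\sum_{n\ge1}\omega_ne^{-nz},\qquad F_2(z)=\sum_{n\ge1}e^{-nz},\qquad
\Gamma(z)=\sum_{n\ge1}g_ne^{-nz}.
\]
Then $F_1-F_2=\Gamma/(1-e^{-z})$. Let $\chi_0$ and $\chi_1$ be the sums of
$t^{c(w)}e^{-z(|w|-1)}$ over the excursions from $1$ to $1$ and from $1$ to $2$.
By symmetry they are also the sums from $2$ to $2$ and from $2$ to $1$. As
$t,z\to0$ we have $\chi_0\sim t$ and $\chi_1\sim t^R$.

Cut words into runs of $1$'s or $2$'s, separated by excursions. The generating
series of the partition functions becomes a geometric series of matrices. Hence,
for small $t$ and $\theta$, the pressure of
$\beta\phi+\psi+\theta_1\one_{[1]}+\theta_2\one_{[2]}$ is the number
$z>\max(\theta_1,\theta_2)$ at which
\[
\begin{pmatrix}F_1(z-\theta_1)&0\\0&F_2(z-\theta_2)\end{pmatrix}
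\begin{pmatrix}\chi_0&\chi_1\\ \chi_1&\chi_0\end{pmatrix}
\]
has spectral radius $1$. Equivalently, the numbers $D_i=1/F_i(z-\theta_i)-\chi_0$
are positive and $D_1D_2=\chi_1^2$. The derivatives of the pressure at $\theta=0$
are $\mu_\beta[1]$ and $\mu_\beta[2]$. Implicit differentiation gives, at
$\theta=0$,
\begin{equation}\label{ratio}
D_1D_2=\chi_1^2,\qquad
\frac{\mu_\beta[1]}{\mu_\beta[2]}=\frac{D_2}{D_1}\cdot\frac{(1/F_1)'(z)}{(1/F_2)'(z)} .
\end{equation}
As $t\to0$, we have $\mu_\beta[1]+\mu_\beta[2]\to1$, and the pressure $z$ tends to
$0$ continuously through positive values. It suffices to show that the ratio in
\eqref{ratio} has two distinct limit points.

\medskip
\noindent\textbf{Step 2} (Choice of the sequence).
Let $k=\lceil R\rceil-1$, $n_j=(k+2)^j$ for $j\ge0$, and
\[
\Gamma_j(z)=e^{-n_jz}(1-e^{-n_jz})^k\,\frac1{n_j}\sum_{i=1}^{n_j}e^{-iz}.
\]
This is a combination of the $e^{-nz}$ with $n_j<n\le n_{j+1}$. Its coefficients
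have modulus at most $2^k/n_j$, and their moduli sum to $2^k$. We define $(g_n)$
by
\[
\Gamma=\sum_j\lambda_jn_j^{1-R}\,\Gamma_j,\qquad
|\lambda_j|\le\Lambda_j:=\min\big(\Lambda,\ 2^{-k-2}n_j^Ra_{n_{j+1}}\big),
\]
where $\Lambda>0$ is a small constant. Then $|g_n|\le a_n/4$, and
\begin{equation}\label{bumps}
z^{1-R}\,\Gamma(z)=\sum_j\lambda_j\,(n_jz)^{1-R}\,\Gamma_j(z).
\end{equation}
We choose the $\lambda_j$ so that \eqref{bumps} is bounded and has no limit as
$z\to0$.

Suppose that $R$ is not an integer. Since $(a_n)$ is monotone and is not
$o(n^{-R})$, there is $\lambda>0$ with $\Lambda_j\ge\lambda$ for infinitely many
$j$. Take $\lambda_j=\lambda$ on an infinite set of such $j$ whose gaps tend to
infinity, and $\lambda_j=0$ elsewhere. We have
\[
0\le(n_jz)^{1-R}\,\Gamma_j(z)\le(n_jz)^{k+1-R}e^{-n_jz},\qquad k+1-R>0,
\]
and $\Gamma_j(1/n_j)\gtrsim1$. So \eqref{bumps} is bounded, has lower limit $0$,
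and has a positive upper limit.

Suppose that $R$ is an integer, so that $k=R-1$. Cauchy condensation gives
$\sum_j\Lambda_j=\infty$. We can therefore choose $\lambda_j\to0$ whose partial
sums stay in $[0,1]$ and take each of the values $0$ and $1$ infinitely often. The
factor $(n_jz)^{-k}\Gamma_j(z)$ is $1+O(n_jz)$ for $n_jz\le1$, and it is always at
most $e^{-n_jz}$. Hence \eqref{bumps} equals $\sum_{n_j\le1/z}\lambda_j+o(1)$,
which has lower limit $0$ and upper limit $1$.

If $R>1$, then $\sum_n|g_n|\le\frac12$ for small $\Lambda$, and $\Gamma_j(0)=0$.
Thus $\omega_n\in[\frac12,2]$ and $\omega_n\to1$. If $R=1$, then $\omega_n-1$
interpolates linearly between successive partial sums of the $\lambda_j$, so
$\omega_n\in[1,2]$. In both cases $g_n\to0$, and $\var_n\psi\le a_n$ by
\eqref{varex}.

\medskip
\noindent\textbf{Step 3} (Conclusion).
Let $R>1$. Since $\omega_n\to1$, we have $F_i\sim1/z$ and $(1/F_i)'\to1$. Also
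$0<\min(D_1,D_2)\le\chi_1=o(t)$, so $z\sim t$. Therefore
\[
\sqrt{D_2/D_1}-\sqrt{D_1/D_2}=\frac{F_1-F_2}{F_1F_2\,\chi_1}
=(1+o(1))\,z^{1-R}\,\Gamma(z).
\]
By Step 2, the ratio in \eqref{ratio} has two distinct limit points.

Let $R=1$ and $\Omega=1+\sum_{n_j\le1/z}\lambda_j$. Since $\lambda_j\to0$, we have
$\omega_n-\Omega\to0$ as $z\to0$, uniformly for $nz$ in compact subsets of
$(0,\infty)$. Thus $F_1\sim\Omega/z$ and $-F_1'\sim\Omega/z^2$. The equation
$D_1D_2=\chi_1^2$, with positive factors, now gives $z\sim(1+\Omega)t$,
$D_1\sim t/\Omega$ and $D_2\sim\Omega t$. So the ratio in \eqref{ratio} is
$\Omega+o(1)$, and it has the limit points $1$ and $2$. \qed

\section{Proof of the Expansion Lemma}\label{proofexp}

Throughout, $t$ is small and $|\theta|\le\eps$. All estimates are uniform in
$\theta$ and in admissible pairs $(z,r)$.

\medskip
\noindent\textbf{First Step} (The first-return operator).
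For $z\ge-\kappa$, Lemma~\ref{long} shows that
\[
\LL_z=\sum_Je^{\theta_J-z}L_J+\sum_{w\ \mathrm{excursion}}t^{c(w)}e^{-z|w|}L_w
\]
is a bounded positive operator on $C(Y)$. Take the positive eigenfunction of
$\psi-\beta c+\sum_J\theta_J\one_{E_J}$, and iterate its eigenvalue equation up to
the first return to $Y$. The paths which have not returned after $n$ steps
contribute a term tending to $0$, by Lemma~\ref{long} and because
$P(t,\theta)\ge-\kappa$. Hence $\LL_{P(t,\theta)}$ fixes a positive function, and
its spectral radius is $1$.

For $z'\ge z$ we have $\LL_{z'}\le e^{-(z'-z)}\LL_z$. It follows that the
logarithm of the spectral radius of $\LL_z$ has modulus at least
$|z-P(t,\theta)|$. In particular, for continuous $g>0$ and $0\le\eta\le\frac12$,
\begin{equation}\label{CW}
|\LL_zg-g|\le\eta g\quad\Longrightarrow\quad|z-P(t,\theta)|\le2\eta .
\end{equation}

\medskip
\noindent\textbf{Second Step} (Truncation).
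Let $(z,r)$ be admissible. We let $r$ act on $C(Y)$ as multiplication by $r_J$ on
$Y_J$. This commutes with $L_0$, $\Pi$ and $Q$. Write $T^r=r^{-1}Tr$ for an
operator $T$. If $w$ goes from $A_I$ to $A_K$, then $L_w^r=(r_K/r_I)L_w$.
Admissibility gives $t^{d(I,K)}r_K/r_I\lesssim\eps$. Thus $U^r$ is a linear
combination of finitely many fixed operators, with coefficients $O(\eps)$.

We compare $\LL_z^r-L_0$ with $U^r$. The Taylor remainder of $e^{\theta_J-z}$ is
$O(\eps^{m+1})$. That of $e^{-z|w|}$ is at most $(|z||w|)^{m+1}e^{\kappa|w|}$, and
by Lemma~\ref{long} it contributes $O(\eps^{m+2})$ in total. By the same lemma,
the excursions of cost greater than $d(I,K)+p\delta$ contribute $O(\eps^{p+1})$.
Since $m+1>p$,
\begin{equation}\label{trunc}
\|\LL_z^r-L_0-U^r\|=o(\eps^p).
\end{equation}

\medskip
\noindent\textbf{Third Step} (An approximate eigenfunction).
Define
\begin{gather*}
g_0=\sum_Jh_J,\qquad g_j=QU^rg_{j-1}\quad(1\le j\le m-1),\\
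g_m=(1+\eps-L_0)^{-1}(1-\Pi)U^rg_{m-1}.
\end{gather*}
For $j\le m-1$, the function $g_j$ is a combination of finitely many fixed
elements of $\BB_{p-1-j}$, with coefficients $O(\eps^j)$. Likewise $U^rg_{m-1}$ is
a combination of finitely many fixed elements of $\BB_{p-m}$, with coefficients
$O(\eps^m)$. Lemma~\ref{inverse}(b), applied to each of these with $s=p-m$, gives
\[
\eps\|g_m\|=o(\eps^p).
\]
Since $p\ge1$, the function $g=g_0+\dots+g_m$ is $g_0+o(1)$. It is therefore
bounded above and below by positive constants. By construction,
\[
(1-L_0)g=(1-\Pi)U^r(g_0+\dots+g_{m-1})-\eps g_m .
\]
Hence
\[
(L_0+U^r-1)g=\sum_{j=0}^{m-1}\Pi U^rg_j+(U^r+\eps)g_m
=\sum_I\frac{(Wr)_I}{r_I}\,h_I+o(\eps^p).
\]
If $Wr=0$, then \eqref{trunc} gives $\LL_z(rg)=(1+o(\eps^p))\,rg$. By \eqref{CW},
\begin{equation}\label{every}
z=P(t,\theta)+o(\eps^p)\quad\text{for every admissible $(z,r)$ with $Wr=0$.}
\end{equation}

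\medskip
\noindent\textbf{Last Step} (Existence of a solution).
Write $W=B+\diag\theta-z\,\mathrm{Id}+W'$. For admissible $(z,r)$ we have
\begin{equation}\label{higher}
W'_{IK}\,r_K/r_I=o(\eps).
\end{equation}
Indeed, the terms with $j\ge1$ in the definition of $W$ contribute $O(\eps^2)$.
Among the terms with $j=0$, those retained in $W'$ carry, besides a coefficient
$O(\eps)$, an extra factor $\theta_J-z$, or $z$, or $t^{s-d(I,K)}$ with
$s>d(I,K)$.

For $y\in[-\eps,\eps]^N$, let $z(y)$ and $r(y)$ be the Perron root and the
normalized positive right eigenvector of the irreducible matrix
$B+\diag(\theta+y)$. They are continuous in $y$. We have
$|z(y)-\rho(B)|\le2\eps$ and
\[
\sum_KB_{IK}\frac{r_K(y)}{r_I(y)}=z(y)-\theta_I-y_I\le\rho(B)+4\eps .
\]
So $(z(y),r(y))$ is admissible. By \eqref{higher}, the continuous map
$y\mapsto\big((W'r)_I/r_I\big)_I$, evaluated at $(z(y),r(y))$, sends the cube into
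itself. By Brouwer's theorem it has a fixed point $y$, and $|y|=o(\eps)$. At this
point
\[
Wr=\big(B+\diag(\theta+y)-z\,\mathrm{Id}\big)r=0,\qquad
z=\rho(B+\diag\theta)+o(\eps).
\]
Together with \eqref{every}, this proves both assertions. \qed

\section{Proof of the Stability Lemma}\label{proofstab}

In this section $\psi$ is of class $\CC_1$ and $t$ is small.

\subsection{Reaching a Common Letter}

\begin{lemma}\label{hit}
We have $\mu_\beta(E\setminus E_*)\lesssim\eps$. Moreover, there are a letter $a$,
which may depend on $t$, and an integer $\tau\asymp\eps^{-R}$ such that
\[
\inf_{x\in X^-}\PP_x(x_i=a\text{ for some }0\le i\le\tau)\gtrsim1 .
\]
\end{lemma}

\begin{proof}
\emph{Local estimates.} Up to the factor $e^{\bar v_0}$, the value $H(x)$ depends
only on $x_0$. Let $w$ be a path in $G_J$ of length at most $\#A$ starting at
$x_0$. Since $\PP_x[w]\le1$, formula \eqref{law} gives $H(xw)\lesssim H(x)$. It
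follows that $H\asymp H_J:=\max_{Y_J}H$ on $Y_J$, and then that
\begin{equation}\label{short}
\PP_x[w]\gtrsim1\quad\text{for every such path }w.
\end{equation}

Let $x\notin Y$. By Lemma~\ref{long} and $P(t,0)\ge0$, the process enters $A_*$
almost surely. Fix a possible entrance letter $b$, and let $s$ be the least cost
of a path from $x_0$ which first enters $A_*$ at $b$. Put
$\pi_b=t^s\max\{H(y):y_0=b\}/H(x)$. A fixed cheapest path has probability
$\gtrsim\pi_b$, so $\pi_b\lesssim1$. By Lemma~\ref{long}, the probability of
entering at $b$ at time $n$ is $\lesssim\pi_be^{-2\kappa n}$. Hence, uniformly in
$x$,
\begin{equation}\label{return}
\PP_x(\text{the first visit to $A_*$ is at time }n)\lesssim e^{-2\kappa n}.
\end{equation}

\smallskip
\emph{Stages.} Starting from $x\in Y_I$, cut the future into \emph{stages}. A
stage consists of a maximal, possibly empty, string of arrows of $E_*$, called the
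sojourn, followed by an excursion. Let $J_0=I,J_1,\dots$ be the components in
which the successive stages begin. By Lemma~\ref{fixed}, the probability that the
first sojourn has length at least $n$ is
\[
e^{-nP(t,0)}L_I^nH(x)/H(x)\asymp e^{-nP(t,0)} .
\]
By the Expansion Lemma with $p=1$, we have $P(t,0)\asymp\eps$. So the sojourn has
mean length $\asymp1/\eps$. By \eqref{short}, it visits each letter of $A_I$ on
average $\asymp1/\eps$ times. By \eqref{return}, the stage has mean length
$\lesssim1/\eps$.

Put
\[
q(I,K)=t^{d(I,K)-\delta}H_K/H_I .
\]
From any past in $Y_I$, the probability that an excursion to $A_K$ begins at once
is $\lesssim\eps q(I,K)$, by Lemma~\ref{long}. It is $\gtrsim\eps q(I,K)$ if the
last letter of that past is the first letter of a fixed cheapest excursion.
Summing over the times of the sojourn, we obtain
\begin{equation}\label{jump}
\PP_x(J_1=K)\asymp q(I,K)\qquad(x\in Y_I).
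\end{equation}
In particular $q\lesssim1$, so an excursion begins at a given time with
probability $\lesssim\eps$. Stationarity and \eqref{return} now give
$\mu_\beta(E\setminus E_*)\lesssim\eps$.

\smallskip
\emph{A common target for two pasts.} The product of $q$ along a closed chain is
$t$ raised to the excess of the chain. Any $N+1$ successive indices $J_i$ contain
a closed chain. By \eqref{jump}, the probability that none of them is critical is
therefore $o(1)$. Let
\[
n=(N+1)\lceil\eps^{1-R}\rceil .
\]
It follows that there is a constant $c_1>0$ such that, from every past in $Y$,
some critical index occurs on average at least $c_1n$ times among
$J_0,\dots,J_{n-1}$.

Take $x,x'\in Y$, and let $I,K$ be such indices for $x,x'$ respectively. The
product of $q$ along a chain of least excess from $I$ to $K$ is
$q^*(I,K)=t^{d^*(I,K)}H_K/H_I$. By the definition of $R$,
\[
q^*(I,K)\,q^*(K,I)\ge\eps^{2(R-1)}\ge n^{-2}.
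\]
By symmetry we may assume that $q^*(I,K)\ge1/n$.

Under $\PP_{x'}$, the index $K$ occurs among $J_0,\dots,J_{n-1}$ with probability
at least $c_1$. Let $\pi$ be the probability under $\PP_x$ that $K$ occurs among
$J_0,\dots,J_{n+N}$. The probabilities of the events
\[
\{J_i=I,\ K\notin\{J_0,\dots,J_i\}\},\qquad0\le i<n,
\]
sum to at least $(c_1-\pi)n$. Conditionally on any one of them, $K$ occurs within
the next $N$ stages with probability at least $c_2/n$, by \eqref{jump}; here
$c_2>0$ is a constant. The first occurrence of $K$ is counted in this way for at
most $N$ values of $i$. So $N\pi\ge c_2(c_1-\pi)$, and $\pi\gtrsim1$.

\smallskip
\emph{A common target for all pasts.} Say that $I$ \emph{leads to} $K$ if, from
every past in $Y_I$, the index $K$ occurs within $O(n)$ stages with probability
$\gtrsim1$. By \eqref{short} and \eqref{distortion}, it is enough to check this
for one past in $Y_I$. We have thus shown that any two indices lead to a common
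one. By the Markov property the relation is transitive, at the price of changing
the constants. After at most $N-1$ applications we obtain an index $K$ to which
every index leads.

The mean duration of $O(n)$ stages is $O(n/\eps)=O(\eps^{-R})$. By Markov's
inequality, $A_K$ is reached from every past in $Y$ within time $O(\eps^{-R})$ with
probability $\gtrsim1$. By \eqref{return} and \eqref{short}, any letter $a\in A_K$
has the required property.
\end{proof}

\subsection{Ergodic Averages}

The next lemma applies to $\mu_\beta$ on $X$ and to $\nu_J$ on $X_J$, since the
conditional laws of both satisfy \eqref{distortion}. Its proof combines a coupling
with the classical doubling argument for variances.

\begin{lemma}\label{averages}
Let $\mu$ be one of these measures, with conditional laws $\PP_x$. Suppose that,
from every past, a letter $a$ is reached within $\tau\ge1$ steps with probability
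at least $c_0>0$. Let $f$ depend on $x_0,\dots,x_k$, with $k\le\tau$, $\|f\|\le2$
and $\mu(f)=0$. Put $S_n=\sum_{i<n}f\circ\sigma^i$. Then, for every $x$ and every
$n$ which is a power of $2$,
\[
\|S_n\|_{L^2(\PP_x)}\le C\tau^{1/3}n^{2/3},
\]
where $C$ depends only on $c_0$ and on the sequence $(\bar v_j)$.
\end{lemma}

\begin{proof}
In this proof all constants depend only on $c_0$ and $(\bar v_j)$. Put
$s_n=\|S_n\|_{L^2(\mu)}$. The hitting time $T$ of $a$ has $L^2$ norm $O(\tau)$
from every past, and $|S_n-S_n\circ\sigma^T|\le4T$. By \eqref{distortion}, the
laws of $S_n\circ\sigma^T$ under $\PP_x$ and under $\mu$ are within a factor
$e^{3\bar v_0}$ of each other. Hence
\begin{equation}\label{L2}
\|S_n\|_{L^2(\PP_x)}\le C_1(s_n+\tau)\qquad\text{for every }x.
\end{equation}

Fix $l$ with $C_1(e^{3\bar v_l}-1)\le1/8$. Couple the processes started from two
pasts $x,x'$ in rounds. In each round, run each process on its own clock until it
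is at $a$, and then draw the next $l$ letters of both by a maximal coupling. These
letters agree with conditional probability at least $e^{-3\bar v_0}$. Stop after
the first round in which they do. Each clock then has mean $O(\tau)$, and the two
pasts $y,y'$ agree on their last $l+1$ letters. By \eqref{distortion} and
\eqref{L2},
\[
|\EE_yS_n-\EE_{y'}S_n|\le(e^{3\bar v_l}-1)\,\EE_{y'}|S_n|\le(s_n+\tau)/8 .
\]
The two time shifts change the means of $S_n$ by $O(\tau)$. So
$|\EE_xS_n-\EE_{x'}S_n|\le s_n/8+C_2\tau$. Integrating in $x'$ with respect to
$\mu$ gives
\[
|\EE_xS_n|\le s_n/8+C_2\tau\qquad\text{for every }x .
\]

Let $\tilde S_n$ be the conditional expectation of $S_n$ under $\mu$ given
$(x_i)_{i\le n}$. Its $L^2(\mu)$ norm is at most $s_n$, and
$\|S_n-\tilde S_n\|_{L^2(\mu)}\le2k\le2\tau$. Conditioning on $(x_i)_{i\le n}$ in
the cross term, we get
\[
\|\tilde S_n+S_n\circ\sigma^n\|_{L^2(\mu)}^2
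\le2s_n^2+2s_n(s_n/8+C_2\tau)\le\big(\tfrac32s_n+C_2\tau\big)^2 .
\]
Therefore $s_{2n}\le\frac32s_n+(C_2+2)\tau$. Iterate this from the least power of
$2$ which is at least $\tau$, where $s_n\le4\tau$. Since $\frac32<2^{2/3}$, we
obtain $s_n=O(\tau^{1/3}n^{2/3})$ for $n\ge\tau$, and \eqref{L2} gives the claim.
For $n\le\tau$ the claim follows from $|S_n|\le2n$.
\end{proof}

\subsection{Response of the Pressure}

We prove part (a) of the Stability Lemma. Let $\zeta=\eta\eps^R$ and
$f=\one_{E_J}-\mu_\beta(E_J)$. Let $S_n$ be the Birkhoff sums of $f$, and take
$\tau$ from Lemma~\ref{hit}. By \eqref{law},
\[
P(t,\zeta\mathbf e_J)-P(t,0)-\zeta\mu_\beta(E_J)
=\lim_{n\to\infty}\frac1n\log\sup_x\EE_xe^{\zeta S_n}.
\]
The left side is nonnegative by the variational principle. By submultiplicativity
the limit is an infimum over $n$. The sum $S_n$ ranges in an interval of length
$n$. Hoeffding's lemma and Lemma~\ref{averages} therefore bound the limit, for
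every power $n$ of $2$, by
\[
\frac\zeta n\sup_x\EE_xS_n+\frac{\zeta^2n}8
\lesssim\zeta\big((\tau/n)^{1/3}+\zeta n\big).
\]
Choose $n\asymp\tau^{1/4}\zeta^{-3/4}$. The bound becomes
$O(\zeta(\tau\zeta)^{1/4})=O(\zeta\eta^{1/4})$, which proves (a).

\subsection{Factorization on the Heavy Components}

We prove part (b). We may assume that $k\eps\le1$. Let
\[
\tilde f=f-\sum_J\nu_J(f)\one_{E_J},
\]
and let $S_n$ be its Birkhoff sums. Then $\|\tilde f\|\le2$ and
$\nu_J(\tilde f)=0$ for all $J$, and we have to bound $\mu_\beta(\tilde f)$.

Let $w$ be any path in $G_J$. Since $P(t,0)\ge0$ and $H\asymp H_J$ on $Y_J$,
formula \eqref{law} and its analogue for $\nu_J$ give
\[
\mu_\beta[w]\lesssim\|L_w\|\asymp\nu_J[w].
\]
By Lemma~\ref{hit}, the path $(x_0,\dots,x_{n+k})$ lies in a single $G_J$ outside
a set of $\mu_\beta$-measure $O((n+k)\eps)$. Apply Lemma~\ref{averages} to each
$\nu_J$, with $\tau=k+\#A$. For $n$ a power of $2$ we obtain
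\[
|\mu_\beta(\tilde f)|\le\frac{\mu_\beta(|S_n|)}n
\lesssim\sum_J\frac{\nu_J(|S_n|)}n+(n+k)\eps\lesssim(k/n)^{1/3}+(n+k)\eps .
\]
The choice $n\asymp k^{1/4}\eps^{-3/4}$ proves (b). \qed

\appendix

\section{Proofs of the Preparatory Lemmas}

\subsection{Proof of Lemma~\ref{long}}

If $t\le t_0$ and $c(w)\ge s$, then $t^{c(w)}\le(t/t_0)^st_0^{c(w)}$. So it
suffices to find $t_0=e^{-\beta_0}$ for which the sums with $s=0$ decay
exponentially in $n$. We may assume that they are nonzero for all $n$.

Apply the construction by weighted empirical measures used to prove the
variational principle \cite[Theorem~9.10]{W82}. It bounds the exponential growth
rate of these sums by $h(\nu)+\nu(\psi)-\beta_0\nu(c)$, where $h$ denotes entropy
and $\nu$ is an invariant measure with $\nu(x_0\in A_*)=0$. Such measures form a
compact set, on which entropy is upper semicontinuous. Suppose that the growth
rate were nonnegative for arbitrarily large $\beta_0$. Then a limit measure $\nu$
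would satisfy $\nu(x_0\in A_*)=0$, $\nu(c)=0$ and $h(\nu)+\nu(\psi)\ge0$. The
first two conditions say that $\nu$ is carried by the components which are not
heavy. This contradicts the third. \qed

\subsection{Proof of Lemma~\ref{fixed}}

On $X_J^-$, the operator $L_J$ is the transfer operator of $\psi|X_J$, whose
pressure is $0$. Thus $\ell_JL_J=\ell_J$, and $L_J^n1\asymp1$ on $X_J^-$. Every
point of $Y_J$ has the same last letter as some point of $X_J^-$, so bounded
distortion extends this estimate to $Y_J$. It also gives
$\var_jL_J^n1\lesssim\bar v_j$. By the Arzel\`a--Ascoli theorem, a subsequence of
the Ces\`aro means of $L_J^n1$ converges uniformly to a fixed function $h_J$. This
function is positive on $Y_J$, vanishes elsewhere and has $\ell_J(h_J)=1$. It lies
in $\BB_{p-1}$ by \eqref{tails}.

It remains to show that a continuous $g$ with $L_0g=g$ and $\Pi g=0$ is zero. By
Ruelle's theorem, $g$ vanishes on each $X_J^-$. For $x\in Y_J$, the value
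$L_J^ng(x)$ involves $g$ only at points whose last $n+1$ letters agree with those
of a point of $X_J^-$. So $|g(x)|=|L_J^ng(x)|\lesssim\var_ng\to0$. \qed

\subsection{Proof of Lemma~\ref{inverse}}

Since $h_J\in\BB_{p-1}\subset\BB_s$, we may assume that $\Pi f=0$. In this proof
$\eps\in(0,1]$ is a free parameter. The powers of $L_0$ are bounded, so
$g_\eps=(1+\eps-L_0)^{-1}f$ exists in $C(Y)$, and $\Pi g_\eps=0$.

Put $h_*=\sum_Jh_J$, and let $O_n(g)$ be the supremum of $|g(x)-g(x')|/h_*(x)$
over the pairs in $Y$ which agree on the coordinates $-n,\dots,0$. Then
$O_n(g)\asymp\var_ng$. The identity $L_0h_*=h_*$ gives
\[
O_n(L_0g)\le O_{n+1}(g)+Cv_{n+1}\|g\| .
\]
Insert this in $(1+\eps)g_\eps=f+L_0g_\eps$ and iterate. We get
\begin{equation}\label{osc}
\var_ng_\eps\lesssim\sum_{j\ge0}(1+\eps)^{-j}\var_{n+j}f+\bar v_n\|g_\eps\| .
\end{equation}

We claim that, uniformly in $\eps$ and in continuous $f$ with $\Pi f=0$,
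\begin{equation}\label{apriori}
\|g_\eps\|\lesssim M_\eps(f):=\|f\|+\sum_{j\ge0}(1+\eps)^{-j}\var_jf .
\end{equation}
Otherwise there are $\eps_i$ and $f_i$ with $M_{\eps_i}(f_i)\to0$ whose solutions
have norm $1$. By \eqref{osc}, these solutions form an equicontinuous family.
Along a subsequence they converge to some $g$, and $\eps_i\to\eps_\infty$. Then
$\|g\|=1$, $\Pi g=0$ and $L_0g=(1+\eps_\infty)g$. Since the powers of $L_0$ are
bounded, $\eps_\infty=0$. Lemma~\ref{fixed} now gives $g=0$, a contradiction.

(a) If $s\ge1$, then $M_\eps(f)$ is bounded in $\eps$. By \eqref{osc} and
\eqref{apriori}, the functions $g_\eps$ have a uniform limit point $g$ as
$\eps\to0$. It satisfies $(1-L_0)g=f$, $\Pi g=0$ and
\[
\var_ng\le C_f\Big(\sum_{j\ge n}\var_jf+\bar v_n\Big).
\]
So $g\in\BB_{s-1}$ by \eqref{tails}. Uniqueness follows from Lemma~\ref{fixed}.

(b) If $0\le s<1$, then $\var_jf=o(j^{-s})$. Hence $M_\eps(f)=o(\eps^{s-1})$, and
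\eqref{apriori} gives the result. \qed

\begin{thebibliography}{99}

\bibitem{BGT} R. Bissacot, E. Garibaldi, Ph. Thieullen,
Zero-temperature phase diagram for double-well type potentials in the summable
variation class, \emph{Ergodic Theory Dynam. Systems} 38 (2018), 863--885.

\bibitem{Bo} R. Bowen, Some systems with unique equilibrium states,
\emph{Math. Systems Theory} 8 (1974), 193--202.

\bibitem{Br} J. Br\'emont, Gibbs measures at temperature zero,
\emph{Nonlinearity} 16 (2003), 419--426.

\bibitem{CGU} J.-R. Chazottes, J.-M. Gambaudo, E. Ugalde,
Zero-temperature limit of one-dimensional Gibbs states via renormalization: the
case of locally constant potentials, \emph{Ergodic Theory Dynam. Systems} 31
(2011), 1109--1161; arXiv:0903.1212.

\bibitem{CH} J.-R. Chazottes, M. Hochman, On the zero-temperature limit of Gibbs
states, \emph{Comm. Math. Phys.} 297 (2010), 265--281.

\bibitem{CQ} Z. Coelho, A. Quas, Criteria for $\bar d$-continuity,
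\emph{Trans. Amer. Math. Soc.} 350 (1998), 3257--3268.

\bibitem{GT} E. Garibaldi, Ph. Thieullen, Description of some ground states by
Puiseux techniques, \emph{J. Stat. Phys.} 146 (2012), 125--180.

\bibitem{GL} S. Gou\"ezel, C. Liverani, Banach spaces adapted to Anosov systems,
\emph{Ergodic Theory Dynam. Systems} 26 (2006), 189--217.

\bibitem{Ho} F. Hofbauer, Examples for the nonuniqueness of the equilibrium
state, \emph{Trans. Amer. Math. Soc.} 228 (1977), 223--241.

\bibitem{JP} O. Jenkinson, M. Pollicott, An elementary proof of Br\'emont's
theorem on the convergence of equilibrium measures at temperature zero,
arXiv:2610.19990.

\bibitem{Le} R. Leplaideur, A dynamical proof for the convergence of Gibbs
measures at temperature zero, \emph{Nonlinearity} 18 (2005), 2847--2880.

\bibitem{LM} R. Leplaideur, J. K. Mengue, On the selection of subaction and
measure for perturbed potentials, arXiv:2404.02182.

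\bibitem{Mi} C. Miller, Expansions of the real field with power functions,
\emph{Ann. Pure Appl. Logic} 68 (1994), 79--94.

\bibitem{Ta} H. Tanaka, Perturbation analysis in thermodynamics using matrix
representations of Ruelle transfer operators, arXiv:1606.03253.

\bibitem{W75} P. Walters, Ruelle's operator theorem and $g$-measures,
\emph{Trans. Amer. Math. Soc.} 214 (1975), 375--387.

\bibitem{W82} P. Walters, \emph{An Introduction to Ergodic Theory},
Springer, 1982.

\end{thebibliography}

\end{document}
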